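\documentclass[a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\id}{\operatorname{id}}

\title[Round fold maps without orientability]
{Round fold maps on $3$--manifolds, orientable or not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all closed $3$--manifolds that admit a round fold map into the plane. They are the unions of circle bundles along tori. Equivalently, they are the manifolds of zero simplicial volume whose first Stiefel--Whitney class is dual to a sum of singular tori. This answers a question of Kitazawa and Saeki, who treated the orientable case. We also determine the least number of outward-directed circles of a round fold map on a given manifold. Finally, we show that the existence of a round fold map, the existence of a simple stable map, and the vanishing of the simplicial volume are three different conditions, although they agree for orientable manifolds.
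\end{abstract}

\maketitle

\section{Introduction}\label{section1}

Let $M$ be a closed $3$--dimensional manifold. The singularities of a generic map $f : M \to \R^2$ are folds and cusps, and the cusps can be removed by a homotopy. Thus the existence of a \emph{fold map}, one without cusps, says nothing about $M$. This changes when conditions are imposed on the image of the singular point set $S(f)$.

Saeki \cite{Sa} proved that an orientable $M$ admits a simple stable map into $\R^2$ exactly when it admits a fold map which embeds $S(f)$, and that this happens exactly when $M$ is a graph manifold. By geometrization, these are also the orientable manifolds whose simplicial volume $\|M\|$ vanishes. Kitazawa \cite{Ki1} introduced the narrower class of \emph{round fold maps}, which embed $S(f)$ onto concentric circles. For orientable $M$, Kitazawa and Saeki \cite{KS} then proved the following.
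\begin{enumerate}
\item $M$ admits a round fold map if and only if it is a graph manifold.
\item $M$ admits a directed round fold map if and only if it can be assembled along a tree from solid tori and copies of (pair of pants)$\,\times\, S^1$.
\end{enumerate}
They left open the extension of both results to non-orientable manifolds. Later work treats the cohomology rings in the orientable case \cite{Ki2} and round fold maps of $n$--manifolds into $\R^{n-1}$ for $n \geq 4$ \cite{KS2}. We know of no earlier answer for non-orientable $3$--manifolds.

The difficulty comes from Klein bottles. They occur as preimages of circles under a round fold map, and also in the canonical decomposition of $M$. We will see that those of the first kind can always be removed, while those of the second kind are obstructions.

Our first main result, Theorem~\ref{thm1}, has no orientability or irreducibility hypothesis. It says that $M$ admits a round fold map if and only if it is a union of $S^1$--bundles along \emph{tori}. It also gives a criterion that does not refer to any decomposition: $\|M\| = 0$, and $w_1(M)$ is dual to a sum of singular tori.

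The second, Theorem~\ref{thm2}, identifies the least number of outward-directed circles with the least first Betti number of a decomposition graph. Statement (2) above is the case where $M$ is orientable and this number is zero, so the theorem strengthens \cite{KS} for orientable manifolds as well.

The third, Theorem~\ref{thm3}, extends Saeki's characterization to all closed $3$--manifolds. Here the orientable picture fails. Infinitely many manifolds have a simple stable map but no round fold map. For each of them, $S(f)$ can still be embedded with just two innermost circles. Moreover, there is a manifold with $\|M\| = 0$ which has no simple stable map at all.

In \S\ref{section2} we fix definitions, recall Seifert fibrations of non-orientable manifolds, and state the theorems. They are proved in \S\ref{section3}. As in \cite{KS, Sa}, we construct maps from Morse functions on surfaces, but our proofs do not depend on the theorems of those papers. Corollaries and the examples just mentioned are in \S\ref{section4}.

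Manifolds and maps are of class $C^\infty$, and $M$ always denotes a closed connected $3$--manifold. We identify $\R^2$ with $\C$. Intersection numbers are taken modulo $2$, and $b_1$ denotes the first Betti number.

\section{Round fold maps and graph manifolds}\label{section2}

\begin{dfn}
A map $f : M \to \R^2$ is a \emph{fold map} if near each singular point it has the form $(u,x,y) \mapsto (u, x^2 \pm y^2)$. The point is \emph{definite} if the sign is $+$. A fold map is a \emph{simple stable map} if $f|_{S(f)}$ has normal crossings and no component of a fiber contains two singular points.

When $f|_{S(f)}$ is an embedding, a component of $f(S(f))$ is \emph{innermost} if it encloses no other component. If there is only one innermost component, $f$ is a \emph{round fold map}. After a diffeomorphism of $\R^2$ we then have $f(S(f)) = C_1 \cup \dots \cup C_t$, where $C_r = \{|z| = r\}$.
\end{dfn}

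Following \cite{KS}, we call $C_j$ \emph{inward-directed} (resp.\ \emph{outward-directed}) if the fibers just inside it have more (resp.\ fewer) components than those just outside. If $M$ is non-orientable, a circle may be neither.

We write $P$ for the pair of pants, $B$ for the M\"obius band, and $N$ for $B$ minus an open disk. Our maps are built from the following model. Let $\tau$ be a diffeomorphism of a compact surface $F$, and let $g > 0$ be a $\tau$--invariant Morse function whose critical points are interior and fixed by $\tau$. Then
\begin{equation}\label{model}
[p, x] \mapsto g(p)\, e^{2\pi i x}
\end{equation}
is a fold map on the mapping torus of $\tau$. It sends each singular circle diffeomorphically onto a circle centered at $0$.

We present the Klein bottle as the quotient of $\R^2$ by $a(x,y) = (x+1,-y)$ and $b(x,y) = (x,y+1)$. The subgroups $\langle a^2 \rangle$ and $\langle b \rangle$ of its fundamental group are normal and meet trivially, and the quotient by $\langle b \rangle$ is $\Z$. Every self-diffeomorphism is isotopic to one of
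\begin{equation}\label{klein}
(x,y) \mapsto (\pm x, y), \qquad (x,y) \mapsto (\pm x, y + 1/2)
\end{equation}
by \cite{Li}. Up to isotopy the Klein bottle has two foliations by circles. That of \emph{type $a$} is given by $y = \mathrm{const}$; it is orientable and its regular leaf is $a^2$. That of \emph{type $b$} is given by $x = \mathrm{const}$; it is not orientable and its leaf is $b$.

A \emph{Seifert manifold} is a compact connected $3$--manifold $X$ foliated by circles, as in \cite[\S3]{Sc}. We recall some standard facts.
\begin{itemize}
\item The base orbifold has cone points and \emph{mirrors} (reflector curves). A fiber over a mirror reverses the orientation of $X$, and its square is the regular fiber. Mirror arcs occur exactly when $\partial X$ contains Klein bottles of type $a$.
\item Over a mirror circle lies a one-sided torus or Klein bottle. In the first case its neighborhood is $B \times S^1$. In the second case we call the mirror \emph{twisted}. The neighborhood is then an interval bundle $Q$ over the Klein bottle, and both its core and $\partial Q$ are Klein bottles of type $b$.
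\item Let $\chi$ be the orbifold Euler characteristic of the base, and suppose $\partial X \neq \emptyset$. If $\chi > 0$, then $X$ is a solid torus or a solid Klein bottle. If $\chi = 0$, it is an interval bundle over a torus or a Klein bottle. If $\chi \leq 0$, it is aspherical and its boundary is $\pi_1$--injective.
\item Both foliations of the Klein bottle lift to any interval bundle over it, and they keep their types on boundary Klein bottles. The lift of type $a$ consists of the orbits of a circle action.
\end{itemize}

\begin{dfn}
A compact $3$--manifold, with empty or toral boundary, is a \emph{graph manifold} if finitely many disjoint two-sided tori cut it into $S^1$--bundles over compact surfaces. Neither the bundles nor their bases need be orientable. A decomposition along tori is \emph{elementary} if each piece is $D^2 \times S^1$, $P \times S^1$ or $B \times S^1$. Its \emph{graph} has a vertex for each piece and an edge for each torus.
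\end{dfn}

By cutting a compact connected surface $\Sigma$ along circles, we see that
\begin{equation}\label{genus}
\parbox{0.85\linewidth}{$\Sigma \times S^1$ has an elementary decomposition whose graph has $b_1$ equal to the genus of $\Sigma$ if $\Sigma$ is orientable, and equal to $0$ otherwise.}
\end{equation}
For orientable manifolds the next lemma is classical (see \cite{Wa}).

\begin{lem}\label{lem:graph}
\textup{(1)} A Seifert manifold with empty or toral boundary and without twisted mirrors is a graph manifold.

\textup{(2)} A connected sum of graph manifolds is a graph manifold.

\textup{(3)} Every graph manifold has an elementary decomposition.
\end{lem}

\begin{proof}
(1) Removing a solid torus for each cone point and a copy of $B \times S^1$ for each mirror leaves an $S^1$--bundle.

(2) Form the sum inside two fibered solid tori. The connected sum of two solid tori is $P \times S^1$ with one boundary torus filled along $\{*\} \times S^1$.

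(3) Consider one of the bundles. After splitting off a solid torus, we may assume that its base $\Sigma$ has boundary. The class $w \in H^1(\Sigma; \Z_2)$ which records the reversal of fibers vanishes on $\partial \Sigma$, so it is dual to a closed $1$--submanifold $c$. Cut $\Sigma$ along the boundary of a tubular neighborhood of $c$. The bundle is trivial over every resulting surface, except for the M\"obius bands around the one-sided components of $c$. Over such a band, the total space is the orientable interval bundle over the Klein bottle. This also fibers over a disk with two cone points, so it is the union of $P \times S^1$ and two solid tori. Now apply \eqref{genus}.
\end{proof}

For a closed graph manifold $M$, let $\beta(M)$ be the least first Betti number of the graph of an elementary decomposition. The simplicial volume of a non-orientable manifold is half that of its orientation double cover. We can now state our results.

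\begin{thm}\label{thm1}
For a closed connected $3$--manifold $M$, the following are equivalent.
\begin{enumerate}
\item $M$ admits a round fold map into $\R^2$.
\item $M$ is a graph manifold.
\item $\|M\| = 0$, and $M$ contains a finite, possibly empty, union of disjoint embedded tori (one-sided or two-sided) with orientable complement.
\item $\|M\| = 0$, and the Poincar\'e dual of $w_1(M)$ in $H_2(M; \Z_2)$ is a sum of classes represented by maps $T^2 \to M$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm2}
Let $M$ be a closed connected graph manifold. Every round fold map $M \to \R^2$ has at least $\beta(M)$ outward-directed circles. There is one which has exactly $\beta(M)$ of them and only one circle of definite fold points. In particular, $M$ has a round fold map without outward-directed circles if and only if it has an elementary decomposition whose graph is a tree.
\end{thm}

Since the outermost circle is always definite, this map minimizes both numbers at once.

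\begin{thm}\label{thm3}
For a closed connected $3$--manifold $M$, the following are equivalent.
\begin{enumerate}
\item $M$ admits a simple stable map into $\R^2$.
\item $M$ admits a fold map $f : M \to \R^2$ which embeds $S(f)$.
\item $M$ admits such a map with at most two innermost circles.
\item Finitely many disjoint two-sided tori and Klein bottles cut $M$ into pieces, each of which is an $S^1$--bundle over a surface or has a circle action without fixed points.
\end{enumerate}
\end{thm}

\section{Proofs}\label{section3}

We begin with the neighborhood of a singular circle. Suppose that a compact connected surface $F$ has a Morse function with a single critical point, and that $\partial F$ consists of a lower and an upper regular level, one of which may be empty. Then $F$ is $D^2$, $P$ or $N$.

\begin{lem}\label{lem:inv}
A diffeomorphism of $F$ which preserves the lower and the upper boundary is isotopic to a diffeomorphism $\tau$ with $\tau^2 = \id$. Moreover, $\tau$ has a fixed point, and $F/\tau$ is planar if $\tau \neq \id$.
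\end{lem}

\begin{proof}
For $D^2$, use $(x,y) \mapsto (x, \pm y)$. View $P$ as the unit disk with equal round holes at $(\pm 1/2, 0)$, the unit circle being alone on its level. The mapping class group of $P$ is $\mathfrak{S}_3 \times \Z_2$, and the four classes preserving the unit circle are given by $(x,y) \mapsto (\pm x, \pm y)$.

View $N$ as $\RP^2$ with round holes at $[1:0:0]$ and $[0:1:0]$. There are four mapping classes preserving each boundary circle \cite{Ko}. The four maps $[x:y:z] \mapsto [\pm x : \pm y : z]$ act differently on the orientations of these circles, so they represent all the classes. The quotient of $\RP^2$ by any of the three involutions is a disk.
\end{proof}

\begin{lem}\label{lem:lower}
If $M$ has a round fold map $f$ with $k$ outward-directed circles, then it has an elementary decomposition whose graph $\Gamma$ satisfies $b_1(\Gamma) \leq k$.
\end{lem}

\begin{proof}
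Let $f(S(f)) = C_1 \cup \dots \cup C_t$. The surfaces $f^{-1}(C_{j-1/2})$, $1 \leq j \leq t$, consist of two-sided tori and Klein bottles. They cut $M$ into solid tori over the central disk, products of a surface with an interval, and pieces $X_1, \dots, X_t$, where $X_j$ contains the singular circle over $C_j$. Absorb the products into their neighbors, and let $G$ be the graph of the resulting decomposition.

The map $\theta = f/|f| : X_j \to S^1$ is a submersion, also on $\partial X_j$, and hence a fiber bundle. The singular circle is a section, so the fiber $F_j$ is connected. The function $|f|$ on $F_j$ is Morse with one critical point. Thus $X_j$ is the mapping torus of a map $\tau_j$ as in Lemma~\ref{lem:inv}.

Orient the edges of $G$ in the direction of increasing $|f|$. At most two edges leave any vertex. If two leave $X_j$, then $F_j = P$ and $C_j$ is outward-directed. No edge leaves $X_t$. Counting edges gives $b_1(G) \leq k$.

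Now cut $M$ along only the tori of the decomposition. Let $W$ be a resulting component, and let $G_W \subset G$ be the subgraph formed by the pieces and Klein bottles in $W$. It suffices to find an elementary decomposition of $W$ whose graph has $b_1 \leq b_1(G_W)$. If $W$ is a central solid torus, or a piece $X_j$ with $\tau_j = \id$, this follows from \eqref{genus}.

Otherwise $\tau_j \neq \id$ for all $X_j \subset W$, and the suspension flow is an effective action of $\R/2\Z$ on each of them. A boundary Klein bottle of $X_j$ is the mapping torus of a reflection. It therefore has standard coordinates in which $\theta = e^{2\pi i x}$ and the action translates $x$. The gluing maps preserve the cohomology class of $\theta$, because $\theta$ is defined on all of $M \setminus f^{-1}(0)$. Hence they are isotopic to maps \eqref{klein} with the sign $+$, and these are equivariant. So $W$ has a circle action without fixed points. In particular, it is a Seifert manifold without twisted mirrors.

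The orbit surface of $W$ is made of the planar surfaces $F_j/\tau_j$, glued along boundary arcs according to $G_W$. Gluing along a spanning tree gives a planar surface. So if the orbit surface is orientable, its genus is at most $b_1(G_W)$. Remove the solid tori over the cone points and the copies of $B \times S^1$ over the mirrors. What remains is a principal circle bundle over a surface with boundary, hence a product, and \eqref{genus} finishes the proof.
\end{proof}

We turn to the construction of maps. Say that $f : X \to \C$ is \emph{standard} along a boundary torus or Klein bottle $T$ if it is a submersion near $T$ and fibers $T$ over a round circle with connected fibers. The pull-back of the counterclockwise generator is a primitive element of $H^1(T; \Z)$, which we call the \emph{class} of $T$.

Two fibrations of $T$ over $S^1$ with the same class are isotopic. Also, $T$ has a collar on which the argument of $f$ about the center is constant along the collar lines, and the radius is the collar coordinate. This gives the following rule.
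\begin{equation}\label{glue}
\parbox{0.85\linewidth}{Suppose that two standard boundary components map onto the same circle, with their collars on opposite sides. A gluing map which matches their classes can be isotoped so that the two maps fit together smoothly, with no singular point on the seam.}
\end{equation}

To correct classes that do not match, we use the following block. It plays the role of the plumbing step in \cite{KS, Sa}; compare the open books on plumbings in \cite{EO}. Give the boundary tori of $P \times S^1$ the classes of the projection to $S^1$, and give $\partial(S^1 \times D^2)$ the class of the projection to $\partial D^2$. Let $c_1, c_2, c_3$ be the oriented boundary circles of $P$, and let $h = \{*\} \times S^1$. Define
$$E = (P \times S^1) \cup (S^1 \times D^2), \qquad S^1 \times \{*\} \mapsto c_3, \quad \{*\} \times \partial D^2 \mapsto h + c_3.$$
The two classes agree on the gluing torus.

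\begin{lem}\label{lem:E}
Let $\theta \neq \theta'$ be primitive elements of $H^1(T^2; \Z)$. Then $T^2 \times [0,1]$ is a chain of copies of $E$ whose classes agree on the intermediate tori and equal $\theta$ and $\theta'$ on the two ends.
\end{lem}

\begin{proof}
The meridian of the solid torus meets $h$ once. So the circle fibration of $P \times S^1$ extends without exceptional fibers, and $E \cong T^2 \times [0,1]$. The curves $c_1, c_2$ form a basis of $H_1(E; \Z)$, and $h = -c_3 = c_1 + c_2$. The class of $c_i \times S^1$ takes the value $0$ on $c_i$ and $1$ on $h$. Hence the two boundary classes form a basis of $H^1(E; \Z)$. Changing the identification with $T^2 \times [0,1]$ by $GL(2,\Z)$, we obtain every ordered basis. Finally, by the Euclidean algorithm, $\theta$ and $\theta'$ are joined by a sequence in which any two consecutive terms form a basis.
\end{proof}

\begin{lem}\label{lem:upper}
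Suppose that $M$ has an elementary decomposition with graph $\Gamma$. Then $M$ has a round fold map with exactly $b_1(\Gamma)$ outward-directed circles and exactly one circle of definite fold points.
\end{lem}

\begin{proof}
Split each $B \times S^1$ into $N \times S^1$ and a solid torus. If there is still no solid torus, split one $P$ into two pairs of pants and a disk. These changes preserve $k = b_1(\Gamma)$. Choose one solid torus $D^2 \times S^1$ as the \emph{root}. Write all other solid tori, including those inserted below, as $S^1 \times D^2$, and call them \emph{central}.

Choose a spanning tree and orient its edges toward the root. In each of the other $k$ edges insert a copy of $E$, and orient both halves of the edge away from it. In every copy of $E$, orient the inner edge from the solid torus to $P \times S^1$.

Give the boundary tori of each non-central piece $F \times S^1$ the classes of the projection to $S^1$, and those of the central pieces the classes of the projection to $\partial D^2$. In each edge where the two classes disagree, insert a chain from Lemma~\ref{lem:E}, keeping the direction of that edge. Now all classes match.

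The resulting graph has no directed cycle. The root has one incoming edge, and a central piece has one outgoing edge. A piece $N \times S^1$ has one of each. Exactly $k$ pieces $P \times S^1$ have one incoming and two outgoing edges, and the others have two incoming edges and one outgoing edge.

Number the non-central vertices $1, \dots, t$ so that the numbers increase along edges. For an edge $e$ ending at the vertex $j$, put $r_e = j - 1/2$. On the $j$--th piece $F \times S^1$ use the map \eqref{model} with $\tau = \id$. Here we choose $g$ to have a single critical point, of value $j$, and to equal $r_e$ on the boundary circle corresponding to $e$. This is possible by the preceding paragraph. On a central piece with edge $e$, use $(x,z) \mapsto r_e z$.

By \eqref{glue} these maps fit together to a fold map on $M$, which embeds its singular set onto $C_1 \cup \dots \cup C_t$. Only the root contains definite fold points. The outward-directed circles come from the $k$ vertices with two outgoing edges.
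\end{proof}

Next we study condition (4) of Theorem~\ref{thm1}. Call a loop $\gamma$ in $M$ \emph{obstructing} if it reverses orientation and $u \cdot \gamma = 0$ for every map $u : T^2 \to M$. By Poincar\'e duality, the dual of $w_1(M)$ is a sum of classes of singular tori if and only if there is no obstructing loop. If $\gamma$ lies in an embedded closed surface $\Sigma$ and $u$ is transverse to $\Sigma$, then
\begin{equation}\label{int}
u \cdot \gamma = \sum_{c} u(c) \cdot_\Sigma \gamma,
\end{equation}
where $c$ runs over the circles of $u^{-1}(\Sigma)$ and the intersections on the right are taken in $\Sigma$. The proof of the next lemma uses the standard annulus argument from the theory of characteristic submanifolds.

\begin{lem}\label{lem:obst}
Let $M$ be aspherical. Let $\mathcal{S}$ be a possibly empty union of disjoint two-sided $\pi_1$--injective tori and Klein bottles which cuts $M$ into Seifert manifolds. Then $M$ has an obstructing loop in each of the following cases.
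\begin{enumerate}
\item[(i)] A Klein bottle $K \subset \mathcal{S}$ has type $a$ from one side and type $b$ from the other, and $\chi < 0$ on both sides.
\item[(ii)] A piece with $\chi < 0$ has a twisted mirror.
\end{enumerate}
\end{lem}

\begin{proof}
In case (i), let $\gamma = a \subset K$. In case (ii), let $K$ be the one-sided Klein bottle over the mirror, let $\gamma = b \subset K$, and add $K$ to $\mathcal{S}$. Cutting the piece along $K$ gives a Seifert manifold with the same $\chi$, whose regular fiber is $b^2$. Its boundary is $\pi_1$--injective, and hence so is $K$ in $M$. In both cases $\gamma$ reverses the orientation of $M$.

Suppose that $u \cdot \gamma = 1$ for some $u : T^2 \to M$. Then $u$ is $\pi_1$--injective. Otherwise its image in the torsion-free group $\pi_1(M)$ would be cyclic, and $u$ would factor through a circle up to homotopy. Homotope $u$ to be transverse to $\mathcal{S}$, with as few circles in $u^{-1}(\mathcal{S})$ as possible. An innermost circle bounding a disk could be removed, since $\mathcal{S}$ is $\pi_1$--injective and $\pi_2(M) = 0$. So the circles are essential and cut $T^2$ into annuli.

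By \eqref{int}, $u^{-1}(K)$ is not empty. Let $c$ be any of its circles, and let $A$ be the annulus on either side of $c$. It maps into a piece $X$ with $\chi < 0$. We claim that this map is not homotopic into $\partial X$ relative to $\partial A$. If it were, and the ends of $A$ were distinct circles of $T^2$, we could push $A$ across $K$ and remove both. If the ends were the same circle, $u$ would be homotopic into $K$. But a map $T^2 \to K$ has even degree, since squares of classes in $H^1(\,\cdot\,; \Z_2)$ all vanish on $T^2$ and do not all vanish on $K$. This would give $u \cdot \gamma = 0$, and the claim follows.

As $X$ is aspherical with $\pi_1$--injective boundary, the claim shows that a lift of $A$ to the universal cover of $X$ joins two different boundary planes. The universal cover of the base orbifold is a convex subset of the hyperbolic plane with geodesic boundary. The element $u(c)$ preserves two different boundary geodesics, so it fixes their common perpendicular, and its square acts trivially. Hence $u(c)^2$ is a power of the regular fiber of $X$.

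In case (i), apply this on both sides of $c$. We get $u(c)^2 \in \langle a^2 \rangle \cap \langle b \rangle = \{1\}$, contrary to the injectivity of $u$ on $\pi_1$. In case (ii), we get $u(c)^2 \in \langle b \rangle$, hence $u(c) \in \langle b \rangle$, for every $c$. Since $b \cdot_K b = 0$, formula \eqref{int} gives $u \cdot \gamma = 0$, again a contradiction.
\end{proof}

Recall that $M$ is \emph{$\RP^2$--irreducible} if it is irreducible and contains no two-sided projective plane. We use the following known results.
\begin{enumerate}
\item[(A)] The simplicial volume of closed $3$--manifolds is additive under connected sum. A closed orientable $3$--manifold has zero simplicial volume if and only if it is a graph manifold, and hyperbolic pieces of its decomposition contribute positively (\cite{Gr, So} and Perelman's geometrization theorem; see \cite{BBBMP}).
\item[(B)] A closed non-orientable $\RP^2$--irreducible $3$--manifold is aspherical and Haken. It is cut by disjoint two-sided $\pi_1$--injective tori and Klein bottles into Seifert manifolds and manifolds with finite volume hyperbolic interior (Jaco--Shalen, Johannson and Thurston; see \cite{Bo} for the non-orientable statements).
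\item[(C)] If $\pi_1(M)$ contains $\Z \times \Z_2$, then $M$ has a non-orientable connected summand with fundamental group $\Z \times \Z_2$ (\cite{Ep}; see \cite[Theorem~9.12]{He}).
\item[(D)] The quotient of $S^2 \times S^1$ by a free involution is an $S^2$--bundle over $S^1$, $\RP^2 \times S^1$, or $\RP^3 \sharp \RP^3$ \cite{Ta}.
\end{enumerate}

\begin{lem}\label{lem:prime}
Let $M$ be prime and non-orientable, with $\|M\| = 0$ and with no obstructing loop. Then one of the following holds.
\begin{enumerate}
\item $M$ is $\RP^2 \times S^1$ or the non-orientable $S^2$--bundle over $S^1$.
\item $M$ is $\RP^2$--irreducible, and a possibly empty union of disjoint two-sided $\pi_1$--injective tori cuts it into Seifert manifolds without twisted mirrors.
\end{enumerate}
In either case $M$ is a graph manifold.
\end{lem}

\begin{proof}
The non-orientable $S^2$--bundle is $(S^2 \times S^1)/((x,z) \sim (-x,-z))$, which is an $S^1$--bundle over $\RP^2$. So the last assertion follows from Lemma~\ref{lem:graph}. For the rest, we may assume that $M$ is irreducible.

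Suppose first that $M$ contains a two-sided projective plane $\Pi$. A line $\gamma \subset \Pi$ reverses the orientation of $M$ and has order two. By hypothesis there is a map $u : T^2 \to M$, transverse to $\Pi$, with $u \cdot \gamma = 1$. By \eqref{int}, an odd number of circles of $u^{-1}(\Pi)$ map to the non-trivial class of $\pi_1(\Pi)$. These are the circles on which $u^*w_1(M)$ is non-zero. As disjoint essential circles in $T^2$ are parallel, they are precisely the essential circles of $u^{-1}(\Pi)$.

Let $c$ be one of them, and let $d$ be a loop in $T^2$ crossing $c$ once. Then $u(d) \cdot \Pi = 1$. As $\Pi$ is two-sided, it defines a homomorphism $\pi_1(M) \to \Z$, so $u(d)$ has infinite order. Thus $u(d)$ and $u(c)$ generate $\Z \times \Z_2$. By (C), $\pi_1(M) \cong \Z \times \Z_2$. The orientation cover has fundamental group $\Z$, so it is $S^2 \times S^1$ by the Poincar\'e conjecture. By (D), $M \cong \RP^2 \times S^1$.

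Now let $M$ be $\RP^2$--irreducible. The decomposition in (B) has no hyperbolic piece, by (A) applied to the orientation cover. Choose $\mathcal{S}$ as in Lemma~\ref{lem:obst} with the fewest components.

Suppose that $\mathcal{S}$ contains a Klein bottle $K$. The fibrations on its two sides have different types, for otherwise we could match them and omit $K$. If an adjacent piece $X$ had $\chi = 0$, it would be an interval bundle over a Klein bottle. We could then refiber $X$ to match its neighbor along $K$, or as a product if $X$ lies on both sides of $K$, and again omit $K$. Also $\chi > 0$ is excluded by $\pi_1$--injectivity. So Lemma~\ref{lem:obst}\,(i) gives an obstructing loop, a contradiction. Hence $\mathcal{S}$ consists of tori.

Suppose that a piece $X$ has a twisted mirror. Remove neighborhoods of the mirrors and cone points from its base. The class recording the reversal of fibers vanishes on the total boundary of the remaining surface. So the number of twisted mirrors is even, and thus at least two. By Lemma~\ref{lem:obst}\,(ii) we have $\chi \geq 0$. Hence the base is an annulus bounded by two twisted mirrors, with no cone point, and $M = X$ is a union of two copies of $Q$. Refiber both with type $a$. These fibrations match along the connected surface $\partial Q$. The resulting fibration of $M$ has coherently oriented fibers, so it has no twisted mirror.
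\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm1}}]
Lemma~\ref{lem:lower} gives (1)$\Rightarrow$(2), and Lemmas~\ref{lem:graph}\,(3) and \ref{lem:upper} give (2)$\Rightarrow$(1).

Assume (2). The orientation cover is a graph manifold, so $\|M\| = 0$. Take the tori of an elementary decomposition, together with the torus $(\text{core of } B) \times S^1$ in each piece $B \times S^1$. Their complement is orientable, so (3) holds.

Assume (3), and let $U$ be the union of the tori. Then $w_1(M)$ comes from $H^1(M, M \setminus U; \Z_2) \cong H_2(U; \Z_2)$, which gives (4).

Assume (4), and let $M'$ be a prime summand of $M$. Then $\|M'\| = 0$ by (A). An obstructing loop in $M'$, chosen away from the ball used for the sum, would be obstructing in $M$. Indeed, composing a singular torus with the collapsing map $M \to M'$ does not change its intersection with that loop. So $M'$ is a graph manifold, by (A) if it is orientable and by Lemma~\ref{lem:prime} if not. Lemma~\ref{lem:graph}\,(2) now gives (2).
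\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm2}}]
The lower bound is Lemma~\ref{lem:lower}. It is attained by applying Lemma~\ref{lem:upper} to a decomposition with $b_1(\Gamma) = \beta(M)$.
\end{proof}

In Lemma~\ref{lem:lower}, the common center of the circles forced the sign $+$ in \eqref{klein}. The point of the next proof is that a second center allows the sign $-$.

\begin{proof}[Proof of Theorem~\textup{\ref{thm3}}]
The implications (3)$\Rightarrow$(2)$\Rightarrow$(1) are clear.

Assume (1). We use the usual neighborhoods of singular fibers (cf.\ \cite{Le, Sa}). Extend the immersion $f|_{S(f)}$ to an immersion of $S(f) \times [-\varepsilon, \varepsilon]$. This gives a short transverse arc through $f(p)$ for each $p \in S(f)$. Let $F_p$ be the component of its preimage which contains $p$. No fiber component contains two singular points. So for small $\varepsilon$, the surfaces $F_p$ are pairwise disjoint and $p$ is the only singular point on $F_p$. Over each component of $S(f)$ they form a bundle, whose monodromy we may choose as in Lemma~\ref{lem:inv}. The suspension flow is then a circle action without fixed points. The rest of $M$ is an $S^1$--bundle, whose fibers are components of regular fibers of $f$. This proves (4).

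We prove (4)$\Rightarrow$(3) in three steps. Let $O_1$, $O_2$, $O_3$ be the circles $|z| = 1$, $|z - 3| = 1$, $|z| = 5$. The \emph{$i$--th family} consists of the circles concentric with $O_i$ and at distance less than $1/4$ from it. Call a fold map of a compact $3$--manifold \emph{admissible} if it sends each singular circle diffeomorphically onto a member of one of the three families, and is standard over such a member along each boundary component $T$. The \emph{label} of $T$ is $(i, \theta)$, where $i$ is the family and $\theta$ is the class.

\emph{Step 1. If admissible maps exist on some manifolds, then one exists on any manifold obtained by gluing their boundary components in pairs.} We will only insert collars at the seams, so the other boundary components keep their labels.

First suppose that the labels agree, say they equal $(i, \theta)$. Take standard flat coordinates $(x,y)$ on the torus or Klein bottle $T$ with $\theta = [dx]$, and let $z_i$ be the center of $O_i$. On $T \times [0,1]$ consider
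$$(x,y,s) \mapsto z_i + \bigl(\lambda(s) + \varepsilon \rho(s) \cos 2\pi y \bigr) e^{2\pi \sqrt{-1}\, x}.$$
Here $\lambda$ is a Morse function whose values are radii of the $i$--th family, and $\rho$ equals $1$ near the critical points of $\lambda$ and $0$ near $s = 0, 1$. For small $\varepsilon > 0$ the singular circles are given by $\lambda'(s) = 0$ and $y \in \{0, 1/2\}$, and the map is admissible. We may prescribe the values of $\lambda$ and the signs of $\lambda'$ at both ends. So \eqref{glue} applies after this collar is inserted.

Write $(i,\theta) \sim (j,\theta')$ if $T \times [0,1]$ has an admissible map with these labels on its ends. By the above, this is an equivalence relation, and it remains to show that all labels are equivalent. Fibering $T \times [0,1]$ over the annulus between $O_i$ and $O_3$ gives
$$(1,\theta) \sim (3,\theta) \sim (2,\theta).$$
The block $E$ has an admissible map: use \eqref{model} with $g$ close to $1$ on $P \times S^1$, and the projection on $S^1 \times D^2$. By Lemma~\ref{lem:E}, all labels on a torus are therefore equivalent.

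A Klein bottle has only two primitive classes $\pm\theta$. Let $Y$ be the $S^1$--bundle over the pair of pants bounded by $O_1, O_2, O_3$ which has Klein bottles over $O_1, O_2$ and a torus over $O_3$. Its projection is admissible. Attach a solid torus to $Y$ so as to extend the bundle over the disk $\{|z| \geq 5\} \cup \{\infty\}$. By the torus case, the result has an admissible map. It is an $S^1$--bundle over the annulus in $S^2$ bounded by $O_1$ and $O_2$, hence the product of a Klein bottle and an interval. The counterclockwise orientations of $O_1$ and $O_2$ give opposite generators of the homology of this annulus. So $(1,\theta) \sim (2,-\theta)$, which completes Step~1.

\emph{Step 2. Each piece in \textup{(4)} has an admissible map.} For graph manifolds this follows from Lemma~\ref{lem:graph}\,(3), the model \eqref{model} and Step~1.

An $S^1$--bundle over a compact connected surface has an even number of boundary Klein bottles. Join the corresponding boundary circles in pairs by disjoint arcs, and take regular neighborhoods. This cuts the bundle along tori into copies of $Y$ and a graph manifold, so Step~1 applies.

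Let $W$ have a circle action without fixed points. Its boundary Klein bottles have type $a$. Filling them with fibered solid Klein bottles gives a Seifert manifold with coherently oriented fibers. It has no twisted mirror, and the added cores are fibers over mirrors. Hence tori cut $W$ into a graph manifold and manifolds $W_n$, $n \geq 1$. Here $W_n$ is the twisted interval bundle over $T^2$ minus neighborhoods of $n$ parallel orientation-reversing curves in the zero section. Its diffeomorphism type depends only on $n$, because such a curve extends to a basis of $H_1(T^2; \Z)$ whose second member preserves orientation.

Write $B = (\R \times [-1,1])/((x,y) \sim (x+1,-y))$ and $\tau(x,y) = (x,-y)$. Put
$$g(x,y) = y^2 + \varepsilon \rho(y) \cos 2\pi n x,$$
where $\rho$ is even, equals $1$ near $0$ and vanishes near $\pm 1$. For small $\varepsilon > 0$, this is a $\tau$--invariant Morse function with $n$ minima and $n$ saddles, all fixed by $\tau$. Remove small sublevel disks around the minima. The mapping torus of $\tau$ on the remaining surface is $W_n$. After an affine change of the values of $g$, the map \eqref{model} is admissible. This completes Step~2.

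\emph{Step 3.} By Steps~1 and 2, $M$ has an admissible map $f$. Several singular circles may have the same image. Near one of them, whose image has center $z_i$, replace $f$ by $z_i + (1 + \varepsilon \rho)(f - z_i)$, where $\rho$ is a bump function equal to $1$ near that circle. For small $\varepsilon$ this creates no singular point and only changes the radius of the image. In this way we make $f|_{S(f)}$ an embedding. Each family is nested and the third encloses the other two, so at most two circles are innermost.
\end{proof}

\section{Corollaries and examples}\label{section4}

We first draw some consequences of Theorems~\ref{thm1} and \ref{thm2}. Then we separate the three classes of manifolds mentioned in \S\ref{section1}.

\begin{cor}
The existence of a round fold map on $M$ depends only on the homotopy type of $M$. Such a map exists if and only if each prime summand of $M$ is an orientable graph manifold or is of one of the two kinds listed in Lemma~\textup{\ref{lem:prime}}.
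\end{cor}

\begin{proof}
Condition (4) of Theorem~\ref{thm1} is homotopy invariant. We saw in the proof of that theorem that it passes to prime summands. Now use Lemmas~\ref{lem:prime} and \ref{lem:graph}.
\end{proof}

The next corollary explains why Theorem~\ref{thm2} is phrased in terms of outward-directed circles.

\begin{cor}
If all circles of a round fold map $M \to \R^2$ are inward-directed, then $M$ is orientable.
\end{cor}

\begin{proof}
We use the notation from the proof of Lemma~\ref{lem:lower}. The graph $G$ is a tree, and each $F_j$ is a disk with a maximum or a pair of pants with two lower boundary circles. Suppose that $\tau_i = \id$ for all $i < j$. Then the lower boundary of $X_j$ consists of tori on which $\theta$ has connected fibers. So $\tau_j$ preserves each lower circle of $F_j$ and its orientation, which forces $\tau_j = \id$. Thus $M$ is assembled along a tree from orientable pieces.
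\end{proof}

\begin{ex}
Let $\Sigma_g$ be the closed orientable surface of genus $g \geq 2$. It is shown in \cite{KS} that a round fold map on $M = \Sigma_g \times S^1$ has at least one outward-directed circle. We show that the exact minimum is $g$. By \eqref{genus}, $\beta(M) \leq g$.

Conversely, take an elementary decomposition, and let $T_1, \dots, T_k$ be the tori outside a spanning tree. Each $\pi_1(T_i)$ has cyclic image in $\pi_1(\Sigma_g)$. So the classes in $H^1(\Sigma_g; \R)$ whose pull-backs vanish on all $T_i$ form a subspace $U$ of dimension at least $2g - k$. Let $\theta$ be the class of the projection to $S^1$. Cut $M$ along the $T_i$ and fill each boundary torus along a slope on which $\theta$ vanishes. The resulting manifold $M'$ has an elementary decomposition along a tree, so cup products on $H^1(M'; \R)$ vanish (\cite[Theorem~5.2]{DH}; see \cite[\S4]{KS}).

Represent the pull-backs of $\xi, \eta \in U$ by closed forms vanishing near the $T_i$. They extend by zero to $M'$, and the class $\theta$ also extends. Hence
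$$\int_{\Sigma_g} \xi \wedge \eta = \int_M \xi \wedge \eta \wedge \theta = \int_{M'} \xi \wedge \eta \wedge \theta = 0.$$
So $U$ is isotropic, and $2g - k \leq g$. Therefore $\beta(M) = g$.
\end{ex}

\begin{cor}
There are infinitely many closed aspherical $3$--manifolds which admit a simple stable map into $\R^2$ but no round fold map, although their orientation double covers admit round fold maps. In particular, the number two in Theorem~\textup{\ref{thm3}\,(3)} is optimal.
\end{cor}

\begin{proof}
Let $Y$ be as in the proof of Theorem~\ref{thm3}. Attach a copy of $Q$ to each of its two Klein bottles. Fill its torus so as to create an exceptional fiber of order $p \geq 2$. The result $M_p$ satisfies Theorem~\ref{thm3}\,(4), since $Q$ has a circle action without fixed points.

On the other hand, $M_p$ is a Seifert manifold over an annulus with two twisted mirrors and one cone point, and $\chi = 1/p - 1 < 0$. So it is aspherical, and it has an obstructing loop by Lemma~\ref{lem:obst}\,(ii). By Theorem~\ref{thm1} it has no round fold map. Its orientation cover is an orientable Seifert manifold, hence a graph manifold. Finally, $p$ is the largest order of a torsion element in the quotient of $\pi_1(M_p)$ by its unique maximal normal cyclic subgroup. So the $M_p$ are pairwise distinct.
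\end{proof}

Every manifold in Theorem~\ref{thm3} has zero simplicial volume, since its orientation cover is a graph manifold. The converse fails. To see this, we use two more standard facts on $\RP^2$--irreducible manifolds (see \cite{Bo, BS}). First, a minimal family of two-sided incompressible tori and Klein bottles with Seifert or atoroidal complementary pieces, called the \emph{characteristic family}, is unique up to isotopy. Second, a closed two-sided incompressible surface in a Seifert manifold is isotopic to a union of fibers or to a surface transverse to the fibers.

\begin{prop}
There is a closed aspherical $3$--manifold $M$ with $\|M\| = 0$ which admits no simple stable map into $\R^2$.
\end{prop}

\begin{proof}
Call a Seifert fibration \emph{even} if it has an even number of boundary Klein bottles of type $b$. All the pieces in Theorem~\ref{thm3}\,(4) have even fibrations.

Remove from $Q$ a fibered neighborhood of one fiber over the twisted mirror, and call the result $Z$. Its base is an annulus with one mirror arc, and $\chi = -1/2$. Its boundary consists of two Klein bottles, one of each type. In any Seifert fibration of $Z$, the regular fiber generates the unique maximal normal cyclic subgroup of $\pi_1(Z)$. So $Z$ has no even fibration.

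Glue the two boundary components of $Z$ together. We get a closed manifold $M$ containing a Klein bottle $K$. It is aspherical and $\RP^2$--irreducible, and $\|M\| = 0$. It is not a Seifert manifold, since otherwise $Z$ would have an even fibration or be an interval bundle. So $K$ is the characteristic family of $M$.

Suppose that two-sided tori and Klein bottles cut $M$ into pieces with even fibrations, and choose such a family with the fewest members. Following Waldhausen's reduction method \cite{Wa}, we show that no piece $V$ is a solid torus or a solid Klein bottle. Otherwise, let $X$ be the piece adjacent to $V$. If the regular fiber of $X$ is not a meridian of $V$, the fibration extends to an even fibration of $X \cup V$, contrary to minimality.

So the fiber is a meridian. Then $X$ has no mirror, since $\pi_1(M)$ is torsion-free. Choose a non-empty family of disjoint arcs in the base of $X$, with ends on the circle below $\partial V$, which cuts the base into disks with at most one cone point and collars of the other boundary circles. Cap the annuli over these arcs with meridian disks of $V$. The resulting spheres cut $X \cup V$ into punctured lens spaces (possibly $S^3$), punctured solid tori and punctured solid Klein bottles. Cut $M$ along these spheres and cap off with balls. As $M$ is irreducible, one component is diffeomorphic to $M$. It is cut into pieces with even fibrations by a subfamily which omits $\partial V$. This again contradicts minimality.

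Hence all surfaces of the family are $\pi_1$--injective. By the uniqueness of the characteristic family, we may assume that $K$ is one of them. The others lie in $Z$ and are isotopic to unions of fibers. In the base of $Z$, every essential simple closed curve, and every essential arc with both ends on the mirror, is parallel to a boundary component. So these surfaces are boundary parallel, and one of the pieces is diffeomorphic to $Z$. This is impossible, as $Z$ has no even fibration. By Theorem~\ref{thm3}, $M$ has no simple stable map.
\end{proof}

\end{document}
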